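\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
\large
{\bf Energy splitting in non--smooth double--well potentials\\
and the exact range of validity of the Landau formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

\noindent
{\bf Abstract.} We prove a formula for the energy splitting in a symmetric double--well potential whose walls are only continuous and monotone. For almost all doublets it is the Landau formula times a correction factor determined by the inner wall. Then we show that the Landau formula itself holds for almost all doublets if and only if this wall is asymptotically linear on the Airy scale at most energies. It therefore holds for every absolutely continuous wall. It fails for Cantor staircases, which can have any prescribed modulus of continuity weaker than Lipschitz.

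\vspace{0.3in}

PACS numbers: 03.65.Ge, 03.65.Sq, 03.65.Xp

\newpage

In this paper we study the doublets of a one--dimensional symmetric double well without assuming that the potential has any derivative. Robnik and Salasnich (1997) wrote the splitting as the Landau formula (Landau and Lifshitz 1977) times a WKB correction, and stressed that this rests on a linear approximation of the potential at the turning points. We obtain a correction factor which is valid for every continuous double well with monotone walls (Theorem 1). Then we prove that the linear approximation, suitably formulated, is necessary and sufficient for this factor to tend to one (Theorem 2). Both results concern all but a vanishing fraction of the doublets in an energy interval. Finally we discuss absolutely continuous walls and Cantor staircases.

For smooth potentials the corrections were carried to fifth order by Robnik, Salasnich and Vrani\v{c}ar (2000); see also Garg (2000) for low levels and Dersy and Schwartz (2026) for the exact WKB method. Rigorous splitting formulae are due, among others, to Harrell (1980), Helffer and Sj\"ostrand (1984), G\'erard and Grigis (1988) and Yafaev (2018). Degenerate and V--shaped minima were treated by Martinez and Rouleux (1988) and by Guedes Bonthonneau, Morin and Raymond (2026). These works need a potential which is smooth apart from isolated points. At lower regularity Laurent and L\'eautaud (2022) determined the decay of eigenfunctions up to factors $e^{\delta/\hbar}$, which leaves the prefactor open. We know of no earlier proof of the Landau prefactor for general $C^1$ or Lipschitz walls, and of no necessary and sufficient condition for it.

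We use units with $2m=1$ and take the Hamiltonian
\beq
\hat H=-\hbar^2\frac{d^2}{dx^2}+V(x)\;,\qquad -L<x<L\;.
\eeq
The potential is even and continuous, non--increasing on $[0,c]$ (the inner wall) and non--decreasing on $[c,L)$, with $V(0)=V_0>0$ and $V(c)=0$. Either $L=\infty$ and $V(\infty)\ge V_0$, or $L<\infty$, $V$ is bounded and there are hard walls at $\pm L$. Nothing else is assumed. The even and odd levels interlace, $E_n^+<E_n^-<E_{n+1}^+$, and we put $\Delta E_n=E_n^--E_n^+$ and $E_n=(E_n^++E_n^-)/2$.

For $0<E<V_0$ let $a(E)$ be the smallest $x>0$ with $V(x)=E$, and let $p=\sqrt{E-V}$. The barrier action and the classical period are
\beq
S(E)=2\int_0^{a(E)}\sqrt{V-E}\,dx\;,\qquad
T(E)=\int_{x>0,\,V<E}\frac{dx}{p}\;.
\eeq
In this generality $T$ is only locally integrable, so we use its mean $\bar T(E)$ over $(E-\hbar,E+\hbar)$. This changes nothing when $T$ is continuous. The Landau formula and the ratio to be studied are
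\beq\label{landau}
\Delta E_{Landau}(E)=\frac{2\hbar}{\bar T(E)}\,e^{-S(E)/\hbar}\;,\qquad
\rho_n=\frac{\Delta E_n}{\Delta E_{Landau}(E_n)}\;.
\eeq
We fix a compact interval $I\subset(0,V_0)$ of positive length, and note that $\inf_IT>0$. By Weyl's law the number of doublets with $E_n\in I$ is
\beq\label{weyl}
\frac{1}{2\pi\hbar}\Big(\int_IT\,dE+o(1)\Big)\;.
\eeq
An asymptotic relation is said to hold for {\it almost all doublets} in $I$ if it holds uniformly as $\hbar\to0$ after $o(1/\hbar)$ of them are removed. Lebesgue measure is denoted by $|\cdot|$, and $C$ stands for constants independent of $\hbar$.

To define the correction factor we isolate the inner wall. Let $W=V$ on $[0,c]$, $W=V_0$ for $x<0$ and $W=0$ for $x>c$. For $\Im z\ge0$ put
\beq
\kappa=\sqrt{W-z}\;,\quad -\frac{\pi}{2}\le\arg\kappa\le0\;,\qquad
\sigma(x)=\frac1\hbar\int_0^x\kappa\,dx\;,
\eeq
and let $\kappa_0$, $\kappa_c$ be the values of $\kappa$ at $0$ and $c$. To a solution of $\hbar^2u''=\kappa^2u$ we attach the amplitudes
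\beq
A=\frac{\kappa u+\hbar u'}{2\sqrt\kappa}\,e^{-\sigma}\;,\qquad
B=\frac{\kappa u-\hbar u'}{2\sqrt\kappa}\,e^{-\sigma}\;.
\eeq
For $z\notin[0,V_0]$ they satisfy, in the Stieltjes sense, the equations of Bremmer (1951)
\beq\label{AB}
dA=B\,d\gamma\;,\qquad dB=-2B\,d\sigma+A\,d\gamma\;,\qquad
d\gamma=\frac{dW}{4(W-z)}\;.
\eeq
Thus $B(x)=B(0)e^{-2\sigma(x)}+\int_0^xe^{2\sigma(y)-2\sigma(x)}A(y)\,d\gamma(y)$. By Gronwall's inequality $|A|+|B|$ grows at most by the factor $\exp\int_0^{V_0}dv/(4|v-z|)$. Since $d\gamma$ has no atoms, dominated convergence gives for $x>0$
\beq\label{ABlim}
A(x)\to A(0)\;,\qquad B(x)\to0\qquad(\hbar\to0)\;,
\eeq
locally uniformly in $\Im z>0$. Let $\varphi$ be the solution equal to $\kappa_0^{-1/2}e^{\kappa_0x/\hbar}$ for $x\le0$, so that $A(0)=1$ and $B(0)=0$. We define
\beq\label{t}
t_\hbar(z)=\frac1{A(c)}=\frac{2\sqrt{\kappa_c}\,e^{\sigma(c)}}{\kappa_c\varphi(c)+\hbar\varphi'(c)}\;,\qquad
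K_\hbar(E)=|t_\hbar(E)|^2\;,
\eeq
and often omit the index $\hbar$. For $z>V_0$, $t$ is the transmission amplitude of the wall with the WKB phase removed. Our correction factor is $K$ at energies below $V_0$.

The denominator in (\ref{t}), multiplied by $\sqrt{\kappa_0}$, is continuous in $\Im z\ge0$ and has no zeros there. Indeed, a non--real zero would be an eigenvalue of a self--adjoint operator. For $z\le0$ both $\varphi$ and $\varphi'$ are positive. For $0<z\le V_0$ the solution is real and $\kappa_c$ is imaginary. For $z>V_0$ we have $|A|^2-|B|^2=1$. Moreover (\ref{AB}) shows that $t\to1$ as $z\to\infty$ and, by iteration, that $A\ge1$ for $z<0$. Hence $K\le1$ outside $(0,V_0)$, and $t$ is a bounded analytic function which vanishes only at $0$ and $V_0$, like a fourth root. Both $t$ and $\ln|t|$ are therefore the Poisson integrals of their boundary values.

We need a bound on $K$ which is uniform in $\hbar$. For $0<E<V_0$ we define the {\it Airy scale} $\eps=\eps_\hbar(E)$ as the smallest $\eps>0$ such that
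\beq
\big|\{x:\,|W(x)-E|\le\eps\}\big|\ge 2\hbar/\sqrt\eps
\eeq
(Bony and Popoff (2018) use a similar scale at the bottom of a well). The definition gives directly $\eps\le\min(E,V_0-E)$ and
\beq\label{eps}
|\eps_\hbar(E)-\eps_\hbar(E')|\le|E-E'|\;,\qquad
\eps_{\lambda\hbar}\le\max(1,\lambda^2)\,\eps_\hbar\;.
\eeq
Since $W$ is continuous, $\eps_\hbar\to0$ uniformly. The wall seen on this scale is
\beq\label{blow}
W_{\hbar,E}(y)=\frac{W\big(a(E)+\hbar y/\sqrt\eps\,\big)-E}{\eps}\;.
\eeq
This change of variables replaces $\hbar$ by $1$ and the energy $E+\eps v$ by $v$, and leaves $t$ unchanged. By construction there is an interval $U$ with
\beq\label{U}
|U|=2\;,\qquad\{|W_{\hbar,E}|<1\}\subset U\subset\{|W_{\hbar,E}|\le1\}\;.
\eeq
For a linear potential of slope $-F$ one finds $\eps=(\hbar F)^{2/3}$ and $W_{\hbar,E}(y)=-y$.

The spectrum of $-\hbar^2d^2/dx^2+W$ in $(0,V_0)$ is simple and absolutely continuous. For $x>c$ the function $\varphi$ is a sine of amplitude $2e^{S/2\hbar}(Kp)^{-1/2}$, with $p=\sqrt E$. So the eigenfunctions normalized to $\delta(E-E')$ are $f=(Ke^{-S/\hbar}/4\pi\hbar)^{1/2}\varphi$. In the forbidden region
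\[
(\hbar\varphi\varphi')'=\hbar\varphi'^2+\kappa^2\varphi^2/\hbar\ge2\kappa\varphi\varphi'\;,
\]
so that $\hbar\varphi\varphi'\ge e^{2\sigma}$. This means that
\beq\label{barrier}
K(E)\le4\pi\hbar^2\exp\Big(\frac2\hbar\int_x^{a(E)}\kappa\,dx\Big)f(x,E)f'(x,E)\;,\qquad x\le a(E)\;.
\eeq
Now pass to the variables (\ref{blow}). If $u$ lies in the spectral subspace of $(-1,1)$, then $\|u''\|_{L^2(U)}\le2\|u\|$, and so $|u(y)|+|u'(y)|\le C\|u\|$ on $U$. By duality
\beq\label{local}
\int_{-1}^1\big(f(y,v)^2+f'(y,v)^2\big)\,dv\le C\;,\qquad y\in U\;.
\eeq
For $|v|<1$ the turning point lies in $U$, and $f^2+f'^2$ changes across $U$ by a bounded factor. Taking $x$ at the turning point in (\ref{barrier}) we obtain
\beq\label{mean}
\int_{E-r}^{E+r}K\,dE'\le Cr
\eeq
for $r=\eps_\hbar(E)$, with an absolute constant. The same holds for all $r\ge\eps_\hbar(E)$. In fact any compact part of $(E-r,E+r)\cap(0,V_0)$ can be covered at most twice by intervals $(E'-\eps(E'),E'+\eps(E'))$ centred in it, and $\eps(E')\le2r$ by (\ref{eps}). Since $|t|^2$ is at most the Poisson integral of $K$, it follows that
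\beq\label{tbound}
|t_\hbar(z)|^2\le C\Big(1+\frac{\eps_\hbar(\Re z)}{\Im z}\Big)\;,\qquad0<\Re z<V_0\;.
\eeq
By (\ref{mean}) $t_\hbar$ is bounded in $L^2(dE/(1+E^2))$, and by (\ref{ABlim}) its Poisson integral tends to $1$ at every point. Therefore
\beq\label{weak}
t_\hbar\to1\ \hbox{ weakly in }L^2\Big(\frac{dE}{1+E^2}\Big)\;,\qquad
\int\frac{\ln K_\hbar}{1+E^2}\,dE=2\pi\ln|t_\hbar(i)|\to0\;.
\eeq
The second relation is a sum rule of the kind used by Deift and Killip (1999). Together with (\ref{mean}) it gives, for small $\hbar$,
\beq\label{log}
\int_I|\ln K_\hbar|\,dE\le C\;.
\eeq

\vspace{0.15in}

We now return to the double well and connect $K$ with the splitting. For a real solution $u$ in the allowed region we use the Pr\"ufer variables
\beq\label{Z}
Z=Re^{i\theta}=\frac{\hbar u'}{\sqrt p}+i\sqrt p\,u\;,\qquad
dZ=\frac{ip}{\hbar}Z\,dx-\bar Z\,\frac{dp}{2p}\;.
\eeq
For $u=\varphi$ the definition (\ref{t}) reads
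\beq\label{conn}
Z_\varphi(c)=\frac{2e^{S/2\hbar}}{\overline{t(E)}}\exp\Big(\frac i\hbar\int_a^cp\,dx+\frac{i\pi}4\Big)\;,
\eeq
so $t=1$ is exactly the usual connection formula.

On $[0,c]$ write $\varphi=\varphi_++\varphi_-$ with $\varphi_+'(0)=\varphi_-(0)=0$. Then $\hbar(\varphi_+\varphi_-'-\varphi_+'\varphi_-)=1$, that is, $R_+R_-\sin(\theta_+-\theta_-)=1$. Choose $x_0\in(0,c)$ with $V(x_0)>\max I$. On $[0,x_0]$ the function $\varphi_+$ grows at least like $\cosh(x/C\hbar)$, and $\varphi_+(\hbar y)\to\kappa_0^{-1/2}\cosh\kappa_0y$. Hence
\[
q=\frac{\varphi_-(x_0)}{\varphi_+(x_0)}=\int_0^{x_0}\frac{dx}{\hbar\varphi_+^2}\to1\;.
\]
For $u=\varphi_--q\varphi_+$ the ratios
\[
\frac u{\varphi_+}=\int_{x_0}^x\frac{dx}{\hbar\varphi_+^2}\;,\qquad
\frac{u'}{\varphi_+'}=\frac u{\varphi_+}+\frac1{\hbar\varphi_+\varphi_+'}
\]
are exponentially small at $x=a$. For any solution $u$, the quantity $\mathcal E=(p^2+\hbar^2)u^2+\hbar^2u'^2$ obeys $|d\ln\mathcal E|\le d\ln(p^2+\hbar^2)+dx$ on $[a,c]$, so it changes there at most by a factor $C\hbar^{-2}$. Consequently $Z_-/Z_+-q$ is exponentially small at $x=c$. By (\ref{conn}) we have at this point, uniformly for $E$ near $I$,
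\beq\label{angle}
R_\pm^2=\frac{e^{S/\hbar}}{K}(1+o(1))\;,\qquad
\theta_+-\theta_-=Ke^{-S/\hbar}(1+o(1))\pmod{2\pi}\;,
\eeq
and the last angle is exponentially small.

Let $\psi$ be the solution of $\hat H\psi=E\psi$ which satisfies the boundary condition at $L$, and put $\Theta(E)=\theta_+(c)-\theta_\psi(c)$. The even levels are given by $\Theta\equiv0$ and the odd ones by $\Theta\equiv\theta_+-\theta_-$, modulo $\pi$. The identity $\hbar^2(u'\partial_Eu-u\,\partial_Eu')'=u^2$ yields
\beq\label{Theta}
\hbar\Theta'(E)=\frac1{R_+(c)^2}\int_0^c\varphi_+^2\,dx+\frac1{R_\psi(c)^2}\int_c^L\psi^2\,dx+O(\hbar)\;.
\eeq
We claim that, for every fixed $\Lambda>0$,
\beq\label{slow}
\sup_{|E'-E|\le\Lambda\hbar}\Big(|2\hbar\Theta'(E')-T(E)|+\Big|\ln\frac{K(E')}{K(E)}\Big|\Big)\to0
\quad\hbox{in measure on }I\;.
\eeq

To prove this, take a small $\delta$, put $\eta=\delta^{1/4}$ and cover $I$ by adjacent intervals $[E_*-\delta,E_*+\delta]$. For one of them define
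\[
[x_1,x_2]=\{0\le x\le L:\,V\le E_*-2\delta\}\;,\qquad N=\{x>0:\,|V-E_*|<2\delta\}\;.
\]
We call a set of energies in this interval negligible if its measure is at most $C\sqrt\delta\,|N|/\eta+o(1)$. Here $C$ does not depend on $\delta$, and $o(1)$ refers to $\hbar\to0$ at fixed $\delta$. The sum of $|N|$ over all the intervals is bounded, so the negligible sets have total measure at most $C\delta^{1/4}+o(1)$. It is thus enough to bound the supremum in (\ref{slow}) by $C\eta+o(1)$ outside a negligible set. Below $E'$ ranges over $|E'-E|\le\Lambda\hbar$. We treat three regions in turn.

In the middle region $[x_1,x_2]$ put $\Xi(x)=\hbar^{-1}\int_{x_1}^xp\,dx$ and $\Omega(x,E)=\int_{x_1}^xe^{-2i\Xi}dp/p$. The integral of $|\Omega(x,E)|^2$ over $E$ is a double integral with respect to $dV(y)\,dV(y')$. Its integrand is bounded. For $y\ne y'$ it tends to zero by the Riemann--Lebesgue lemma, because $\partial_E\int_y^{y'}p\,dx\ne0$. As $dV$ has no atoms, $\Omega(x,\cdot)\to0$ in $L^2$. The functions $\Omega(x,E+\hbar w)$ are equicontinuous in $(x,w)$, uniformly in $E$ and $\hbar$. Hence $\sup_{x,E'}|\Omega(x,E')|\to0$ in measure.

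By (\ref{Z}), $Y=Ze^{-i\Xi}$ obeys $dY=-\frac12\bar Yd\Omega$, and its total variation is at most $C_\delta|Y(x_1)|$. An integration by parts shows that $Y(x)=Y(x_1)(1+o(1))$ for all $x$ and $E'$, if $E$ is outside a set of measure $o(1)$. Another one gives $\int e^{2i\Xi}dx/p=O(\hbar)$. So for every real solution $R$ is constant up to a factor $1+o(1)$, and on any part of $[x_1,x_2]$
\beq\label{middle}
\frac1{R^2}\int u^2\,dx=\int\frac{dx}{2p}+o(1)\;.
\eeq
The remaining part of the period, $T-\int_{x_1}^{x_2}dx/p$, comes from $N$, and its integral over $E$ is at most $C\sqrt\delta\,|N|$. It is smaller than $\eta$ outside a negligible set.

For the inner region $[0,x_1]$, let $\Phi(z)$ be either $\sqrt{\kappa_0}\,\varphi_+(x_1,z)$ or $\hbar\sqrt{\kappa_0}\,\varphi_+'(x_1,z)$. This is an entire function of order $1/2$ with positive zeros $\lambda_k$. By (\ref{ABlim}), $\Phi e^{-\sigma(x_1)}$ has a zero--free limit in $\Im z>0$. Therefore
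\beq
g_\hbar(z)=-\hbar\frac{\Phi'(z)}{\Phi(z)}=\sum_k\frac\hbar{\lambda_k-z}\;\to\;g_0(z)=\int_0^{x_1}\frac{dx}{2\kappa}\;.
\eeq
It follows that the measures $\hbar\sum_k\delta_{\lambda_k}$ converge vaguely to the measure whose Cauchy transform is $g_0$. The latter has the continuous distribution function $\pi^{-1}\int_0^{x_1}(E-V)_+^{1/2}dx$.

We split these measures at $E_*+2\delta$. The transforms of the upper parts converge uniformly near $[E_*-\delta,E_*+\delta]$. The lower parts have mass at most $\sqrt\delta\,|N|+o(1)$. By Kolmogorov's inequality (Garnett 1981), the boundary value of the Cauchy transform of a measure of mass $M$ exceeds $\eta$ in modulus on a set of measure at most $CM/\eta$. Also $\Re g_0(E+i0)=-S'(E)/2$ almost everywhere. Hence $|g_\hbar+S'/2|\le3\eta$ outside a negligible set.

We use this at the two points $E\pm\Lambda\hbar$, noting that $S'(E\pm\Lambda\hbar)\to S'(E)$ in $L^1$. The energies within $\Lambda\hbar$ of some $\lambda_k$ form a negligible set, and $g_\hbar$ increases between its poles. So, outside a negligible set and for both choices of $\Phi$,
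\beq\label{g}
|g_\hbar(E')+S'(E)/2|\le4\eta\qquad\hbox{for all }E'\;.
\eeq
The integral $\int_0^{x_1}\varphi_+^2dx$ equals $\hbar\varphi_+\varphi_+'(x_1)$ times the difference of the two functions $g_\hbar$, and so it is at most $4\eta R_+(x_1)^2$. Moreover (\ref{g}) gives $\hbar\,\partial_{E'}\ln R_+(x_1)^2=S'(E)+O(\eta)+o(1)$, while $S(E')-S(E)=S'(E)(E'-E)+o(\hbar)$ for almost every $E$. With (\ref{angle}) and the constancy of $R$ in the middle region, this bounds the second term of (\ref{slow}).

The outer region $[x_2,L)$ has to be considered only if $x_2<L$. Let $\vartheta(E)$ be the argument of $\hbar\psi'+i\sqrt\delta\,\psi$ at $x_2$. As in (\ref{Theta}), $-\hbar\vartheta'$ agrees with $R_\psi(x_2)^{-2}\int_{x_2}^L\psi^2dx$ up to absolute constant factors, since $p(x_2)^2$ is comparable to $\delta$. The angle $\vartheta$ passes through a multiple of $\pi$ at each Dirichlet level of $(x_2,L)$. By Neumann bracketing at most $1+\sqrt\delta\,|N|/\hbar$ of these lie below $E_*+2\delta$. By Chebyshev's inequality, outside a negligible set $\vartheta$ varies by at most $\eta$ on $[E-2\Lambda\hbar,E+2\Lambda\hbar]$.

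As a function of $E'$, $\tan(\vartheta(E)-\vartheta(E'))$ is an increasing real M\"obius transform of the Weyl function $\psi'/\psi$, with no pole in that interval. Its derivative has the Herglotz form $b+\int(\lambda-E')^{-2}d\nu(\lambda)$ with $b\ge0$ and $\nu\ge0$, so it changes at most by a factor $9$ on the middle half. Thus $\hbar|\vartheta'(E')|\le C\eta$. Inserting the three regions into (\ref{Theta}) we obtain (\ref{slow}).

Now fix $\Lambda>1+2\pi/\inf_IT$. By (\ref{slow}) and the Lebesgue differentiation theorem there are sets $I_\hbar\subset I$, with $|I\setminus I_\hbar|\to0$, on which the supremum in (\ref{slow}) and the mean of $|T(E')-T(E)|$ over $|E'-E|\le\Lambda\hbar$ tend to zero uniformly. We call the $n$th doublet regular if its cell $[E_n^+,E_{n+1}^+)$ contains some $E\in I_\hbar$. Across such a cell $\Theta$ increases by $\pi$. So its length is $2\pi\hbar(1+o(1))/T(E)$, the integral of $T$ over it is $2\pi\hbar(1+o(1))$, and $\bar T(E_n)=T(E)(1+o(1))$. These cells cover $I_\hbar$, and comparison with (\ref{weyl}) shows that almost all doublets are regular.

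For a regular doublet $\Theta(E_n^-)-\Theta(E_n^+)$ lies in $(0,\pi)$, so it equals the small angle in (\ref{angle}) at the energy $E_n^-$. Hence
\[
\frac{T(E)}{2\hbar}\,\Delta E_n=K(E_n^-)\,e^{-S(E_n^-)/\hbar}(1+o(1))\;.
\]
In particular $\Delta E_n$ is exponentially small. Since $S$ is H\"older continuous and $K$ obeys (\ref{slow}), we may replace $E_n^-$ by $E_n$. We have arrived at the splitting formula.

\medskip\noindent
{\bf Theorem 1.} {\it For every continuous double well with monotone walls, as specified above, and for almost all doublets in $I$,
\beq\label{final}
\Delta E_n=\Delta E_{Landau}(E_n)\cdot K_\hbar(E_n)\,(1+o(1))\;.
\eeq
For every bounded and uniformly continuous function $\chi$,
\beq\label{law}
2\pi\hbar\sum_{E_n\in I}\chi(\ln\rho_n)=\int_I\chi(\ln K_\hbar)\,T\,dE+o(1)\;.
\eeq
For every $\eta>0$ there is $M$ such that, for small $\hbar$, $1/M\le\rho_n\le M$ for all but a fraction $\eta$ of the doublets in $I$.}
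\medskip

Here (\ref{law}) follows by summing over the regular cells, and the last assertion follows from (\ref{law}), (\ref{log}) and the integrability of $T$. For comparison, if one formally puts $B/A\simeq\hbar\kappa'/4\kappa^2$ in (\ref{AB}), the barrier contributes $-\frac\hbar8\int_{-a}^a\kappa'^2\kappa^{-3}dx$ to $\ln K$, with $\kappa=\sqrt{V-E}$. Up to the sign this is the exponent in the correction of Robnik and Salasnich (1997). That integral diverges at a simple turning point, whereas (\ref{t}) is always finite.

\vspace{0.15in}

We can now say exactly when the correction disappears.

\medskip\noindent
{\bf Theorem 2.} {\it For the same potentials the following are equivalent as $\hbar\to0$.

(a) The Landau formula, $\rho_n=1+o(1)$, holds for almost all doublets in $I$.

(b) The connection formula holds in measure, that is, $t_\hbar\to1$ in measure on $I$.

(c) The inner wall is linear on the Airy scale, that is, for every real $y$, $W_{\hbar,E}(y)\to-y$ in measure with respect to $E\in I$.}
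\medskip

By (\ref{law}), (a) means that $K\to1$ in measure on $I$, so (b) implies (a). Conversely, if $K\to1$ in measure, then $|t|\to1$ in $L^1(I)$ by (\ref{mean}). By (\ref{weak}) we get $\int_I(|t|-\Re t)\,dE\to0$, which gives (b).

To show that (c) implies (b) we follow the idea of Szeg\H{o} (1975), used for Jost functions by Damanik and Simon (2006): a sharp bound on the norm turns weak convergence into strong convergence. Suppose first that $W_j=W_{\hbar_j,E}$ tends to $-y$ locally uniformly. Then $-d^2/dy^2+W_j$ converges to $-d^2/dy^2-y$ on the common core $C_c^\infty$. The limit has no eigenvalues, so the spectral projections of intervals converge strongly (Reed and Simon 1980, Theorems VIII.24 and VIII.25). For subintervals of $(-1,1)$ their kernels are locally bounded in $C^2$, by (\ref{local}) and the differential equation. Hence they converge locally in $C^1$ to $\int{\rm Ai}(-y-v){\rm Ai}(-y'-v)\,dv$.

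In particular, at $y=-X<-1$ the positive measures $ff'dv$ on $(-1,1)$ converge on every subinterval to $|{\rm Ai}\,{\rm Ai}'|(X-v)\,dv$. For $0<\alpha<1$ the inequality (\ref{barrier}) now gives
\beq
\limsup_j\int_{-\alpha}^\alpha K_{\hbar_j}(E+\eps v)\,dv\le
4\pi\int_{-\alpha}^\alpha e^{\frac43(X-v)^{3/2}}\,|{\rm Ai}\,{\rm Ai}'|(X-v)\,dv\;,
\eeq
and the right side tends to $2\alpha$ as $X\to\infty$.

Let $K^\alpha(E)$ be the mean of $K$ over $|E'-E|<\alpha\eps_\hbar(E)$. Under (c), every sequence $\hbar_j\to0$ has a subsequence along which, for almost every $E$, $W_j(y)\to-y$ for all rational $y$, and so locally uniformly by monotonicity. Thus $(K^\alpha-1)_+\to0$ in measure. Also $K^\alpha\le C/\alpha$ by (\ref{mean}). If $|E-E'|<\alpha\eps(E')/(1+\alpha)$, then (\ref{eps}) gives $|E-E'|<\alpha\eps(E)$ and $\eps(E)\le(1+\alpha)\eps(E')$. So, for a continuous $\chi\ge0$ supported in the interior of $I$, Fubini's theorem gives
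\[
\int\chi K\,dE\le(1+\alpha)^2\int\chi K^\alpha dE+o(1)\le(1+\alpha)^2\int\chi\,dE+o(1)\;.
\]
Since $\alpha$ is arbitrary, (\ref{weak}) yields $\int\chi|t-1|^2dE=\int\chi(K-2\Re t+1)\,dE\to0$. This is (b).

It remains to prove that (b) implies (c). We shall continue the connection formula to imaginary $\hbar^2$, where it becomes a mean value property of the wall, and then show that only a straight line has this property.

By (b) and (\ref{mean}), the restriction of $t_\hbar-1$ to $I$ tends to zero in $L^{3/2}$, and so does its Hardy--Littlewood maximal function $\mathcal M_\hbar$. Any sequence $\hbar_j\to0$ therefore has a subsequence along which $\int_1^2\mathcal M_{\lambda\hbar_j}(E)\,d\lambda\to0$ for almost every $E$. We fix such an $E$ in the interior of $I$, and put $\eps_j=\eps_{\hbar_j}(E)$ and $W_j=W_{\hbar_j,E}$. It suffices to prove that $W_j(y)\to-y$, and in doing so we may pass to further subsequences.

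Let $t_j(w,\mu)$ be the amplitude (\ref{t}) for the equation
\beq
\varphi''=k^2\varphi\;,\qquad k^2=\mu\,(W_j-w)\;,\qquad\Re k>0\;,
\eeq
where $\Im w>0$, $\Im\mu\ge0$ and $\mu\ne0$. Here $\mu^{-1/2}$ takes the place of $\hbar$. For fixed $j$ and $w$, the values of $k^2$ and the positive axis lie in a sector whose opening is less than $\pi$, uniformly in $\mu$. This sector also contains $k$ and $\varphi'\bar\varphi=\int_{-\infty}^y(|\varphi'|^2+k^2|\varphi|^2)\,dy$. Hence $B/A=(k-\varphi'/\varphi)/(k+\varphi'/\varphi)$ is bounded, and $\ln t_j=-\int(B/A)\,d\gamma$ is a bounded analytic function of $\mu$, continuous up to $\mu\ne0$ real.

For $\mu>0$ we have $t_j(w,\mu)=t_{\hbar_j/\sqrt\mu}(E+\eps_jw)$. By (\ref{tbound}) and (\ref{eps}), for large $j$ and locally uniformly in $w$,
\beq\label{mu}
|t_j(w,\mu)|^2\le C_w(1+1/|\mu|)\;.
\eeq
Let $\varphi_*$ be the solution equal to $\kappa^{-1/2}e^{-\sigma}$ to the right of the wall. Then $\varphi'\varphi_*-\varphi\varphi_*'=2\sqrt\mu/t_j$, which is symmetric under reflection of $y$. It follows that for $\mu<0$, $t_j$ is the complex conjugate of the amplitude of the wall $-W_j(-y)$ at $(-\bar w,|\mu|)$. This wall comes from $V_0-W(c-x)$, which has the same Airy scale at the corresponding energies. So (\ref{mu}) holds for $\mu<0$ too.

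The Poisson formula gives $|t_{\lambda\hbar_j}(E+\eps_jw)-1|\le C_w\mathcal M_{\lambda\hbar_j}(E)+O(\eps_j)$, so $t_j(w,\cdot)\to1$ in $L^1(1/4,1)$. The functions $(t_j-1)\mu/(\mu+i)$ are uniformly bounded on the real axis by (\ref{mu}), and the logarithm of their modulus is at most its Poisson integral. They therefore tend to zero for $\Im\mu>0$. By Montel's theorem $t_j\to1$, and hence $\partial_w\ln t_j\to0$, locally uniformly in $\Im w>0$, $\Im\mu>0$.

We next compute this derivative. With a dot for $\partial_w$,
\[
(\dot\varphi'\varphi_*-\dot\varphi\varphi_*')'=-\mu\varphi\varphi_*\;,\qquad
(\varphi'\dot\varphi_*-\varphi\dot\varphi_*')'=\mu\varphi\varphi_*\;.
\]
We integrate the first identity from $-X$ and the second up to $X$, where $\varphi$ and $\varphi_*$ respectively are explicit, and let $X\to\infty$. The result is
\beq\label{trace}
\partial_w\ln t_j=\mu\int\Big(G(y,y)-\frac1{2k(y)}\Big)dy\;,
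\eeq
where $G$ is the Green function of $-d^2/dy^2+k^2$, and the second term comes from $\dot\sigma(\pm X)$.

Take $\mu=i\lambda$ with $\lambda>0$, so that $\Re k^2=\lambda\Im w>0$. Let $\beta_u$, $0\le u\le1$, be the Brownian bridge with covariance $2s(\min(u,u')-uu')$, and put $\tilde W_j(y)=\int_0^1W_j(y+\beta_u)\,du$. The Feynman--Kac formula (Simon 1979) gives
\[
G(y,y)-\frac1{2k}=\int_0^\infty\frac{ds}{\sqrt{4\pi s}}\;
\Ex\Big[e^{-i\lambda s(\tilde W_j(y)-w)}-e^{-i\lambda s(W_j(y)-w)}\Big]\;.
\]
For $v$ in the interior of the range of $W_j$, let $a_j(v)$ and $\tilde a_j(v)$ be the right ends of the half--lines $\{W_j>v\}$ and $\{\tilde W_j>v\}$. Put
\beq
D_j(s,v)=\Ex\,[\tilde a_j(v)-a_j(v)]\;,
\eeq
and $D_j=0$ for other $v$. With $M=\max|\beta_u|$ we have $|\tilde a_j-a_j|\le M$, so $|D_j|\le C\sqrt s$. Integrating over level sets, (\ref{trace}) becomes
\beq\label{FK}
\partial_w\ln t_j(w,i\lambda)=\frac{\lambda^2}{\sqrt{4\pi}}\int_0^\infty\!ds\,\sqrt s\int dv\;e^{-i\lambda s(v-w)}D_j(s,v)\;.
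\eeq

Along a subsequence $D_j/\sqrt s$ has a weak$^*$ limit $D/\sqrt s$ in $L^\infty$. Put $w=\xi+i$ and integrate (\ref{FK}) against $\lambda^{-2}\chi_1(\lambda)$, with $\chi_1\in C_c^\infty(0,\infty)$. The integral over $\lambda$ is bounded by $Ce^{-s/C}(1+s|v-\xi|)^{-2}$, so we can pass to the limit in $j$. Then we integrate over $\xi$ against the Schwartz function whose Fourier transform is $e^\tau\chi_2(\tau)$, with $\chi_2\in C_c^\infty(0,\infty)$. We find
\[
\int_0^\infty\frac{ds}{\sqrt s}\int dv\,D(s,v)\int d\tau\,\chi_1(\tau/s)\chi_2(\tau)\,e^{-i\tau v}=0\;.
\]
The products $\chi_1(\tau/s)\chi_2(\tau)$ span a dense set of test functions on the quadrant $s,\tau>0$. So the Fourier transform of $D$ with respect to $v$ vanishes for $\tau>0$, and also for $\tau<0$ because $D$ is real. Being bounded in $v$, $D$ does not depend on $v$. We write $D=d(s)$.

We show that $d(s)=o(s)$ as $s\to0$, apart from a null set of $s$. Put $\bar\beta=\int_0^1\beta_u\,du$ and $\zeta=\int_0^1(\beta_u-\bar\beta)^2du$. For every fixed $r>0$, symmetry and the Gaussian tail of $M$ give
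\beq\label{bridge}
\Ex[\bar\beta;M\le r]=0\;,\qquad\Ex[M;M>r]=o(s)\;,\qquad\Ex[\zeta;M\le r]=\frac s6+o(s)\;.
\eeq
For a fixed path consider
\[
J(v)=\int dy\,\Big[\int_0^1\big(W_j(y+\beta_u)-v\big)_+du-\big(\tilde W_j(y)-v\big)_+\Big]\;.
\]
By convexity $J\ge0$, and integration over level sets gives $J'=\tilde a_j-a_j+\bar\beta$. Let $y_j$ be the midpoint of the interval $U$ in (\ref{U}), and let $v_j=W_j(y_j)\in[-1,1]$. The integrand of $J(v_j)$ vanishes for $|y-y_j|\ge M$. If $M\le1/2$ it is at most $2$ elsewhere, and so $J(v_j)\le2$. Hence, for every $X>0$ and large $j$,
\[
-\int_{v_j}^{v_j+X}D_j\,dv\quad\hbox{and}\quad\int_{v_j-X}^{v_j}D_j\,dv
\quad\hbox{are at most}\quad2+X\,\Ex[M;M>1/2]\;.
\]
We let $j\to\infty$ along a subsequence on which $v_j$ converges, and then $X\to\infty$. This gives, for almost every $s$,
\beq\label{d}
|d(s)|\le\Ex[M;M>1/2]=o(s)\;.
\eeq

The last step is a comparison with parabolas, as in the theory of viscosity solutions (Crandall, Ishii and Lions 1992). The graphs of the $W_j$ pass through the origin, and after a rotation by $45^\circ$ they are graphs of functions with Lipschitz constant one. Along a subsequence they converge locally to a monotone curve $\Gamma$, which may have horizontal and vertical pieces.

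Suppose that $\Gamma$ is not a straight line. Then some arc of it differs from its chord, and by monotonicity this chord is neither horizontal nor vertical. By the symmetry $(y,v)\to(-y,-v)$ we may assume that the arc has a point below the chord. Bend the chord slightly into a decreasing, strictly convex parabola, and lower it until the whole arc just lies on or above it. We obtain a quadratic $Q$ which touches $\Gamma$ at a point $(y_0,v_0)$ other than the ends of the arc, with $Q''>0$ and $F=-Q'(y_0)>0$. For small $r$ we then have $W_j\ge Q-o(1)$ on $|y-y_0|\le3r$.

Take $v$ slightly larger than $v_0$ and a path with $M\le r$. Put $\xi=Q''\zeta/2F-2(v-v_0)/F$. Since $\zeta\le r^2$, we may assume that $|\xi|\le r$. For large $j$, uniformly in the path,
\[
\tilde W_j(y_0+\xi-\bar\beta)\ge Q(y_0+\xi)+\frac{Q''\zeta}2-o(1)\ge v_0+2(v-v_0)-o(1)>v\;.
\]
So $\tilde a_j(v)\ge y_0+\xi-\bar\beta$, whereas $\limsup_ja_j(v)\le y_0$. By (\ref{bridge}),
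\[
\liminf_jD_j(s,v)\ge\frac{Q''s}{12F}-\frac{2(v-v_0)}F-o(s)\;,
\]
where the last term does not depend on $v$. By Fatou's lemma the same bound holds for $d(s)$. Letting $v\to v_0$ we contradict (\ref{d}).

Thus $\Gamma$ is a straight line through the origin, and (\ref{U}) forces its slope to be $-1$. Hence $W_j(y)\to-y$, and Theorem 2 is proved.

\vspace{0.15in}

Our first example is an inner wall which is absolutely continuous. Such a $V$ maps null sets to null sets, and it maps the set where $V'=0$ to a null set. So for almost every $E$ the derivative $V'(a(E))=-F$ exists and is finite and non--zero. At such an energy $\eps_\hbar(E)\sim(\hbar F)^{2/3}$ and $W_{\hbar,E}(y)\to-y$. Therefore {\it the Landau formula holds for almost all doublets whenever the inner wall is absolutely continuous}, and in particular whenever it is Lipschitz. The wall may have a dense set of corners or of flat pieces. The outer wall need only be continuous and monotone.

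Absolute continuity is not necessary. Carleson (1967) showed that there are singular, strictly monotone functions for which $(V(x+l)-V(x))/(V(x)-V(x-l))\to1$ uniformly as $l\to0$. For such a wall the increments over any fixed number of consecutive short intervals of equal length are asymptotically equal. Together with (\ref{U}) this gives (c), and the Landau formula holds again.

Our second example is a Cantor staircase, with $c=V_0=1$. At stage $j$ the wall falls linearly by $b_j$ on each of $1/b_j$ intervals of length $l_j$, and is constant between them. We start from $l_0=b_0=1$. To reach the next stage we divide each of these intervals into $2n_j+1$ equal parts, with $n_j\ge1$, and share its fall equally among the $n_j+1$ odd--numbered parts. The limit $V$ is continuous and monotone, and $n_j\equiv1$ gives the usual Cantor function.

Since $b_j/l_j\le2^j$, we have $|V(x)-V(x')|\le6\cdot2^j|x-x'|$ for $l_{j+1}\le|x-x'|\le l_j$. Let $\omega$ be any modulus of continuity with $\omega(l)/l\to\infty$ as $l\to0$. We can choose the $n_j$ so large that $\omega(l)\ge2^jl$ for $l\le l_j$ and $j\ge1$. Then $|V(x)-V(x')|\le C\omega(|x-x'|)$ on the wall.

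Now take $\hbar_j=l_j\sqrt{b_j}$, and let $E$ lie in the middle third of one of the falls of stage $j$. These energies fill asymptotically one third of $I$. The definition of the Airy scale gives
\beq
\frac{b_j}3\le\eps_{\hbar_j}(E)\le4b_j\;,\qquad
\frac{l_j}2\le\frac{\hbar_j}{\sqrt\eps}\le\sqrt3\,l_j\;.
\eeq
The interval of stage $j$ which contains $a(E)$ is adjacent to a flat piece of length at least $l_j$. Hence $W_{\hbar_j,E}$ is constant on an interval of length greater than $1/2$ inside $[-4,4]$, and (c) is violated. Thus {\it for every modulus of continuity weaker than Lipschitz there is a wall for which the Landau formula fails in every interval $I$}. Explicitly, there is $\eta>0$ such that, for arbitrarily small values of $\hbar$, at least $\eta/\hbar$ doublets in $I$ have $|\rho_n-1|>\eta$. The corrected formula (\ref{final}) remains valid for these walls.

As a check on (\ref{t}) we can take a single step, although it is outside our hypotheses. Then $t=2\sqrt{\kappa_0\kappa_c}/(\kappa_0+\kappa_c)$ and
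\beq
K(E)=\frac{4\sqrt{E(V_0-E)}}{V_0}\;.
\eeq
This is the factor which Robnik and Salasnich (1997) found by solving the double square well.

\vspace{0.3in}

\noindent
In summary, the splitting formula (\ref{final}), with the correction factor (\ref{t}), requires only continuity and monotonicity of the walls. It shows that the Landau formula is always right up to a bounded factor for most doublets. The Landau formula is asymptotically exact for almost all doublets precisely when the rescaled inner wall (\ref{blow}) becomes linear in measure. Among moduli of continuity, the Lipschitz one is the exact threshold for this to be guaranteed.

We make no claim about the $o(1/\hbar)$ exceptional doublets, and we give no rate of convergence. For smooth potentials the higher--order expansions quoted above remain more precise. It would be interesting to find the distribution of $K_\hbar$ for a self--similar wall, and to extend (\ref{final}) to potentials with jumps inside the wells.

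\newpage

\section*{References}
\parindent=0pt
\parskip=6pt

Bony J-F and Popoff N 2018 arXiv:1802.02882

Bremmer H 1951 {\it Commun. Pure Appl. Math.} {\bf 4} 105

Carleson L 1967 {\it J. Analyse Math.} {\bf 19} 1

Crandall M G, Ishii H and Lions P-L 1992 {\it Bull. Amer. Math. Soc.} {\bf 27} 1

Damanik D and Simon B 2006 {\it Invent. Math.} {\bf 165} 1

Deift P and Killip R 1999 {\it Commun. Math. Phys.} {\bf 203} 341

Dersy A and Schwartz M D 2026 arXiv:2606.05282

Garg A 2000 {\it Am. J. Phys.} {\bf 68} 430

Garnett J B 1981 {\it Bounded Analytic Functions} (New York: Academic Press)

G\'erard C and Grigis A 1988 {\it J. Diff. Eq.} {\bf 72} 149

Guedes Bonthonneau Y, Morin L and Raymond N 2026 arXiv:2611.20764

Harrell E M 1980 {\it Commun. Math. Phys.} {\bf 75} 239

Helffer B and Sj\"ostrand J 1984 {\it Commun. Partial Diff. Eq.} {\bf 9} 337

Landau L D and Lifshitz E M 1977 {\it Quantum Mechanics}, 3rd edn, \S50 (Oxford: Pergamon)

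Laurent C and L\'eautaud M 2022 arXiv:2203.03271

Martinez A and Rouleux M 1988 {\it Commun. Partial Diff. Eq.} {\bf 13} 1157

Reed M and Simon B 1980 {\it Methods of Modern Mathematical Physics I} (New York: Academic Press)

Robnik M and Salasnich L 1997 arXiv:chao-dyn/9710001

Robnik M, Salasnich L and Vrani\v{c}ar M 2000 arXiv:nlin/0003062

Simon B 1979 {\it Functional Integration and Quantum Physics} (New York: Academic Press)

Szeg\H{o} G 1975 {\it Orthogonal Polynomials}, 4th edn (Providence: American Mathematical Society)

Yafaev D R 2018 {\it St. Petersburg Math. J.} {\bf 29} 399

\end{document}
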